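# A short proof of the Paolini–Shelah embedding theorem for graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paolini and Shelah characterized the graph products of cyclic groups that embed in a Polish group. We prove their theorem directly from the group presentation, using one retraction. The proof needs no normal forms, no coding into the Baire space, no group metric and no completion. Their ultrametric theorem follows as a corollary. In a separate final section we extend the characterization to arbitrary vertex groups.

## 1. The theorem and its background

Let $\Gamma=(V,E)$ be a graph. As in [PS1, Convention 5], the relation $E\subseteq V\times V$ is symmetric and **reflexive**. Given a colouring $\mathfrak p:V\to\{2,3,\dots\}\cup\{\infty\}$, put

$$G=G(\Gamma,\mathfrak p)=\big\langle\, V \ \big|\ v^{\mathfrak p(v)}=1\ \ (\mathfrak p(v)<\infty),\quad uv=vu\ \ (uEv)\,\big\rangle .$$

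In [PS1] the finite colours are prime powers. We do not need this restriction. An *embedding* is an injective homomorphism of abstract groups. A Polish group is *non-Archimedean* if its open subgroups form a neighbourhood base at the identity.

**Theorem 1.** *The following are equivalent.*

- (a) *$V$ has a separable metric for which $E$ is closed in $V\times V$.*
- (b) *$G$ embeds in a Polish group.*
- (c) *$G$ embeds in a non-Archimedean Polish group.*
- (d) *$G$ embeds in a product of countably many countable groups.*

**Previous work.** The equivalence of (a), (b) and (c) is the main theorem of Paolini and Shelah [PS1, Theorem 3]. Theirs is the only earlier proof that I know. Its substantial direction, (a)⇒(c), has four steps.

1. Replace the metric by an ultrametric, and embed $\Gamma$ in a closed coloured graph on $\omega^\omega$.
2. Define a norm on the resulting group, using graph products over the sets $\omega^n$.
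3. Use the normal form theorem for graph products to show that this gives a separable ultrametric.
4. Apply a completion theorem for metrizable groups and a characterization of non-Archimedean Polish groups.

**What is new.** Section 2 replaces these steps with a single argument and invokes none of these auxiliary theorems. Identifying nearby generators gives countable quotients of $G$. In the Baire space case these are the groups of step 2. The key observation is that, because $E$ is closed, one can collapse small neighbourhoods of finitely many vertices onto those vertices and obtain a *retraction of $G$*. This shows that the quotients separate the elements of $G$, without our ever having to decide which words are trivial.

The use of finite supports and one-sided inverses to embed large groups in products goes back to de Bruijn [dB]; see Bergman's formulation [Be, §§2–3]. The implication (b)⇒(a) is the argument of [PS1], with its algebraic step written out.

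Section 2 is the complete proof of Theorem 1. Section 3 recovers the other results of [PS1] and shows that the Polish group can be taken compact. Section 4 treats arbitrary vertex groups.

## 2. Proof of Theorem 1

**(a)⇒(d).** For each $n\ge1$, choose a countable partition $\mathcal P_n$ of $V$ into monochromatic *cells* of diameter at most $1/n$. (Cover $V$ by countably many balls of radius $1/(2n)$, make them disjoint, and split them by colour.) Let $N_n$ be the normal subgroup of $G$ generated by all $u^{-1}v$ with $u,v$ in the same cell. The group $G/N_n$ has one generator for each cell, so it is countable. It suffices to show that $G\to\prod_n G/N_n$ is injective.

Let $1\ne g\in G$, and take a finite set $F\subseteq V$ with $g\in\langle F\rangle$. Write $[a]$ for the cell of $\mathcal P_n$ containing $a$. Since $F$ is finite and the complement of $E$ is open, we can fix $n$ so large that

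$$\text{the cells }[a],\ a\in F,\text{ are distinct, and }\ ([a]\times[b])\cap E=\varnothing\ \text{ for all }(a,b)\in F^2\setminus E. \tag{$*$}$$

Define $r:V\to G$ by

$$r(v)=\begin{cases}a&\text{if } v\in[a]\text{ with }a\in F,\\ 1&\text{if there is no such }a.\end{cases}$$

This map respects the power relations, because cells are monochromatic. It also respects the commutation relations: if $uEv$, then either one of $r(u),r(v)$ is $1$, or $r(u)\,E\,r(v)$ by $(*)$. So $r$ extends to an endomorphism of $G$.

Now $r$ is constant on cells, so it kills $N_n$. It fixes $F$ pointwise, so $r(g)=g\neq1$. Hence $g\notin N_n$.

**(d)⇒(c)⇒(b).** A countable product of countable discrete groups is Polish. The kernels of the projections to finite subproducts are open subgroups forming a base at the identity. The second implication is trivial.

**(b)⇒(a).** We first check that distinct vertices $u,v$ are distinct in $G$, and commute only if $uEv$. Let $u,v$ act on a set as cycles of lengths $\mathfrak p(u),\mathfrak p(v)$, with supports that are disjoint if $uEv$ and share exactly one point $o$ otherwise. Let all other vertices act trivially. This defines an action of $G$ in which $u$ and $v$ act differently. In the second case, $uv(o)=v(o)\ne u(o)=vu(o)$.

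So if $G$ is a subgroup of a Polish group $P$, then $V$ is a subset of $P$ and inherits a separable metric. The set $E=\{(u,v)\in V^2:uv=vu\}$ is closed, because multiplication in $P$ is continuous. ∎

## 3. Consequences

Give $\omega^\omega$ its standard metric: distinct $u,v$ are at distance $2^{-n}$, where $n$ is least with $u{\restriction}n\ne v{\restriction}n$. The following is [PS1, Theorem 2], which is stated there with left invariance only.

**Corollary 2.** *Suppose that $V=\omega^\omega$, that $E$ is closed, and that $\mathfrak p(v)$ depends only on $v(0)$. Then $G$ has a separable, two-sided invariant group ultrametric extending the metric of $V$.*

*Proof.* In Section 2, let $\mathcal P_n$ be the partition by the first $n$ coordinates. Then $N_1\supseteq N_2\supseteq\cdots$ are normal subgroups of countable index with trivial intersection. For $g\ne h$ put $d(g,h)=2^{-n}$, where $n\geq 1$ is least with $gN_n\ne hN_n$. This is a two-sided invariant ultrametric. It induces the topology inherited from $\prod_nG/N_n$, which is a second countable group topology.

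If $u{\restriction}n=v{\restriction}n$, then $uN_n=vN_n$. Otherwise take $F=\{u\}$, for which $(*)$ holds for every $n$. The resulting $r$ kills $N_n$ and $v$ and fixes $u\ne1$, so $uN_n\neq vN_n$. Thus $d$ extends the metric of $V$. ∎

Under (a), $G$ acts faithfully on the countable set $\bigsqcup_nG/N_n$, so it embeds in $\operatorname{Sym}(\omega)$. Therefore (a) is equivalent to embeddability in any fixed Polish group that contains a copy of $\operatorname{Sym}(\omega)$. The automorphism groups of the random graph and of Hall's universal locally finite group are such groups (the first is classical, and the second is proved in [PS3]). This gives [PS1, Corollary 4].

The next strengthening uses Green's theorem [Gr] that a graph product of finitely many residually finite groups is residually finite.

**Corollary 3.** *The conditions of Theorem 1 hold if and only if $G$ embeds in a product of countably many finite groups.*

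*Proof.* Such an embedding gives (d). Conversely, assume (a). For each $n$, and each element of $G/N_n$ that survives in some finite quotient of $G/N_n$, choose one such quotient. This gives countably many finite quotients of $G$.

Let $g\ne1$, and take $F,n,r$ as in Section 2. The group $r(G)=\langle F\rangle$ is the graph product over $F$, since the natural map from that graph product to $G$ has a left inverse killing $V\setminus F$. So $r(G)$ is residually finite. As $r$ factors through $G/N_n$ and $r(g)\ne1$, the element $gN_n$ survives in a finite quotient. Hence it survives in a chosen one. ∎

## 4. Arbitrary vertex groups

Nothing above depends on this section. Let $(G_v)_{v\in V}$ be nontrivial groups. Their graph product $G$ is their free product modulo the relations $[G_u,G_v]=1$ for distinct adjacent $u,v$.

Paolini and Shelah ask which such groups embed in a Polish, or a non-Archimedean Polish, group [PS2, Problem 3]. Known cases include free products of continuum many copies of $\operatorname{Sym}(\omega)$ [dB], and free products of two Polish groups [Sl]. To my knowledge the following answer is new.

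Let $E^*$ be obtained from $E$ by deleting the loop $(v,v)$ whenever $G_v$ is non-abelian.

**Theorem 4.** *$G$ embeds in a Polish (respectively, non-Archimedean Polish) group if and only if every $G_v$ does and $V$ has a separable metric for which $E^*$ is closed.*

We use three standard facts.

- **(F1)** Every Polish group embeds in $\operatorname{Homeo}([0,1]^\omega)$ [Us]. Every non-Archimedean Polish group embeds in $\operatorname{Sym}(\omega)$ [BK, Theorem 1.5.1], and hence in $\operatorname{Homeo}(2^\omega)$.
- **(F2)** Every abelian group of size at most $2^{\aleph_0}$ embeds in the non-Archimedean Polish group $D=(\mathbb Q\times\mathbb Q/\mathbb Z)^\omega$, where the factors are discrete. Indeed, its divisible hull is a direct sum of at most $2^{\aleph_0}$ copies of $\mathbb Q$ and of Prüfer groups, and $D$ has $2^{\aleph_0}$ summands of each type.
- **(F3)** Let $Y$ be compact metrizable and let $L$ be a Polish group. The maps $(y,l)\mapsto(\alpha(y),c(y)l)$ of $Y\times L$, with $\alpha\in\operatorname{Homeo}(Y)$ and $c\in C(Y,L)$, form a Polish group $\operatorname{Homeo}(Y)\ltimes C(Y,L)$ for the compact-open topologies on the factors. If $Y$ is a Cantor space and $L$ is discrete, then $C(Y,L)$ is discrete and this group is non-Archimedean.

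The proof combines the partitions of Section 2 with a Magnus-type algebra (see [Wa] for the method). The differences in formula (1) below are analogous to the substitutions for syllables used in [LP].

*Proof of necessity.* Suppose $G\le P$ with $P$ Polish. Each $G_v$ is a retract of $G$, so it embeds in $P$. Choose $a_v,b_v\in G_v\setminus\{1\}$, non-commuting if $G_v$ is non-abelian. Use the two-vertex action of Section 2, with regular actions in place of cycles. It shows that $v\mapsto(a_v,b_v)\in P^2$ is injective, and that $uE^*v$ holds exactly when $a_ub_v=b_va_u$. Now pull back a compatible metric from $P^2$.

*Proof of sufficiency.* Let $(K,R)=([0,1]^\omega,\mathbb R)$ in the Polish case and $(K,R)=(2^\omega,\mathbb Z)$ in the non-Archimedean case. By (F1) and (F2), we can let each $G_v$ act faithfully on $K$ by homeomorphisms, with all the abelian $G_v$ acting through a single copy of $D$.

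Choose partitions $\mathcal P_n$ as in Section 2, using the two colours "abelian" and "non-abelian". Call a cell *good* if its groups are abelian or it contains no two distinct adjacent vertices. Thus the groups at distinct adjacent vertices of a good cell have commuting actions on $K$.

**Countably many actions.** Fix integers $n,k\ge1$, a finite nonempty set $\mathcal F$ of good cells of $\mathcal P_n$, and a function $f$ from a fixed countable dense subset of $C(K^k,R)$. There are countably many such choices.

Let $A$ be the unital associative $R$-algebra with generators $x_U$, for $U\in\mathcal F$, and the following relations:

- $x_U^2=0$;
- $x_Ux_W=x_Wx_U$ whenever an edge joins $U$ to $W$;
- all monomials of degree greater than $k$ vanish.

These relations only identify or kill monomials. So $A$ is a graded free $R$-module of finite rank, and a monomial of degree at most $k$ is a basis element unless the permitted swaps can bring two equal letters together. The elements with constant term $1$ form a Polish group $L$, which is discrete when $R=\mathbb Z$.

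Put $Y=(K^k)^{\mathcal F}$. For $v\in U\in\mathcal F$, let $h\in G_v$ act on $Y$ by acting diagonally on the coordinate $y_U\in K^k$ and fixing the other coordinates. Let it act on $Y\times L$ by

$$h(y,l)=\Big(hy,\ \big(1+(f(hy_U)-f(y_U))\,x_U\big)\,l\Big). \tag{1}$$

Let all other vertex groups act trivially.

Formula (1) defines an action of $G_v$, because $(1+sx_U)(1+tx_U)=1+(s+t)x_U$ and the differences telescope. For distinct adjacent vertices in the same cell, the actions commute by this identity and goodness. For adjacent vertices in different cells $U,W$, they commute because they use different coordinates of $Y$ and $x_Ux_W=x_Wx_U$. We obtain a homomorphism from $G$ to the group in (F3).

Both classes of Polish groups are closed under countable products. So it remains to show that each $g\ne1$ acts nontrivially for some choice of $n,k,\mathcal F,f$.

**Detecting $g$.** Write $g=h_k\cdots h_1$ with $h_i\in G_{v_i}$ and $k$ minimal, so that each $h_i\ne1$. Put $F=\{v_1,\dots,v_k\}$. Choose $n$ so that $(*)$ holds with $E^*$ in place of $E$. The case $a=b$ of $(*)$ shows that the cells in $\mathcal F=\{[a]:a\in F\}$ are good.

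The monomial $m=x_{[v_k]}\cdots x_{[v_1]}$ is a basis element of $A$. Otherwise permitted swaps would bring two equal letters together. By $(*)$, the same swaps are valid in $h_k\cdots h_1$ and bring together two factors from one vertex group, contradicting the minimality of $k$.

Let $q_i$ be the product, in their order in $h_k\cdots h_1$, of the factors $h_j$ with $j<i$ and $v_j=v_i$. By faithfulness, choose $z_i\in K$ with $h_iq_iz_i\ne q_iz_i$, and put $z=(z_1,\dots,z_k)$. Choose $f$ so that

$$t_i:=f(h_iq_iz)-f(q_iz)\ne0\qquad(1\le i\le k).$$

This is possible because these conditions define a nonempty open subset of $C(K^k,R)$. By (1), $g$ sends $((z,\dots,z),1)$ to a point with second coordinate

$$(1+t_kx_{[v_k]})\cdots(1+t_1x_{[v_1]}).$$

The degree-$k$ part of this element is $t_1\cdots t_k\,m\ne0$. So $g$ acts nontrivially. ∎
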